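\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}

\begin{document}

\title{Chained Difference-in-Differences When Attrition Depends on Both Unobserved Types and Outcomes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Long-term treatment effects can be recovered from rotating panels by chaining short comparisons. The chain is known to work when sampling depends on unobserved heterogeneity or, after reweighting, on past outcomes. This paper treats sampling that depends on both. Shocks are independent and identically distributed given an unrestricted type, time and treatment act through unknown increasing maps, and retention is the product of an unknown function of the type and an unknown function of the last outcome. We prove that four interviews per individual identify the treatment effect at every horizon and that three do not. No instrument, completeness condition or representative refreshment sample is needed. With additive effects, the minimax rate of estimation is $n^{-1/4}$. When retention also depends on the current, possibly unobserved, outcome, we give a necessary and sufficient condition for identification under every such rule.
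\end{abstract}

\section{Introduction}

The effects of training programs, schooling reforms and research subsidies unfold over many years, whereas most surveys follow a respondent for only a few. Bell\'ego, Benatia and Dortet-Bernadet (2025), hereafter BBD, bridge this gap with the chained difference-in-differences (DiD). They estimate each one-period change from the individuals observed on both sides of it, and add up these links.

Whether a link is valid depends on who stays in the sample. BBD offer two answers. If sampling depends on time-persistent unobservables, first-differencing removes the bias. If it depends on the last observed outcome, inverse probability weighting does. Their own application, however, features both mechanisms. Firms with larger past R\&D are more likely to be surveyed again, and firms plausibly differ in their unobserved willingness to respond. Neither correction is then valid, and the two cannot simply be stacked: the observed retention rate mixes the two mechanisms, so it gives the wrong weights.

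In this paper, we show that long-term effects remain identified when both mechanisms operate. Each individual has a type of arbitrary dimension, which determines the whole distribution of her shocks. Each entering cohort may have its own distribution of types. The probability of staying is an unknown function of the type times an unknown function of the last outcome. We establish four results.
\begin{enumerate}
\item Four waves per individual identify the treatment effect at every horizon, by an explicit formula. This holds for additive effects (Theorem \ref{th:simple}) and for unknown monotone effects (Theorem \ref{th:general}).
\item Four is the exact threshold. Three waves suffice under a completeness condition and fail without it. Two fail even with it. Without the product form of retention, no number of waves suffices (Theorem \ref{th:sharp}).
\item In the additive model, a minimum-distance estimator converges uniformly at rate $n^{-1/4}$, and this exponent cannot be improved (Theorem \ref{th:rate}).
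\item When retention also depends on the current outcome, identification under every rule holds if and only if the shock distributions lack a certain invariance. The homoskedastic Gaussian model has this invariance, while logistic, Student and heteroskedastic Gaussian models do not (Theorem \ref{th:current}).
\end{enumerate}

The idea is to reweight the first wave until its difference with the fourth is uncorrelated with every function of the two middle waves. Normally a completeness condition would be needed to conclude that the difference is balanced \emph{within each type}. Here the two middle waves contain an independent copy of the residual. The residual is therefore orthogonal to its own copy, so the square of its type-specific mean averages to zero. The weights themselves need not be identified, since all solutions deliver the same links.

The literature on attrition obtains identification from other sources. Hirano, Imbens, Ridder and Rubin (2001) and Hoonhout and Ridder (2019) use refreshment samples that represent the population. D'Haultf\oe uille (2010) and, for DiD, Li and Mu (2026) use an auxiliary variable excluded from the selection rule. The closest model to ours is that of Ghanem, Hirshleifer, K\'edagni and Ortiz-Becerra (2024), who apply the changes-in-changes method of Athey and Imbens (2006). They require the unobservable to be identically distributed over time among respondents, which typically fails when response depends on a past outcome.

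Selection on both heterogeneity and past outcomes, whether into the sample or into treatment, has been studied in two ways. In short panels, Hu and Shum (2012), Sasaki (2015), Deaner (2018) and Ishimaru (2026) treat some waves as measurements of the heterogeneity. They impose completeness conditions, which in practice limit its dimension and cannot be tested in general (Canay, Santos and Shaikh, 2013). Zhang (2026) and Czarnowske and Stammann (2026) instead let the number of waves grow. To our knowledge, no earlier result covers both mechanisms with a fixed number of waves and unrestricted heterogeneity. Our assumptions are not nested with those of these papers. In particular, we exclude serial correlation beyond the type, and our treatment effects vary across individuals only through the outcome's rank.

Several ingredients have antecedents. Honor\'e (1992) and Kyriazidou (1997) exploit symmetry between periods in truncated and selected panels. The law of our retained sample is weighted exchangeable in the sense of Barber, Cand\`es, Ramdas and Tibshirani (2024), a continuous analogue of the quasi-symmetry of Caussinus (1965). Tensor powers of conditionally independent replicates are used by Vandermeulen and Scott (2019) to identify mixtures. Santos (2011) shows that a functional can be identified when the underlying instrumental regression is not.

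Section \ref{sec:main} presents the model and the results, and Section \ref{sec:conclusion} concludes. All proofs are in Appendix \ref{app}.

\section{Identification, Estimation and Inference}\label{sec:main}

\subsection{Basic Framework}

There are $\T$ periods. Let $G\in\{3,\dots,\T\}\cup\{\infty\}$ be the first period of treatment, with $G=\infty$ for the control group. Let $Y_t(g)$ be the potential outcome under adoption at $g$, and $Y_t=Y_t(G)$. The target is
\[
ATT(g,t)=E[Y_t(g)-Y_t(\infty)\mid G=g],\qquad 3\le g\le t\le \T .
\]
Covariates can be conditioned on throughout.

\paragraph{The missing data pattern.} Cohort $c\in\{1,\dots,\T-L+1\}$ is scheduled for $L$ interviews, in periods $c,\dots,c+L-1$. We observe a random sample of entrants from each group and cohort. When a group and a cohort are fixed, we index variables by the wave $j=1,\dots,L$, and unconditional expectations are taken among the entrants. The indicator $S_j$ equals one if the individual is interviewed in waves $1,\dots,j$, and only then is $Y_j$ observed.

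\paragraph{Simple model.} Each individual has an unobserved type $\alpha$ and shocks $V_1,\dots,V_\T$.

\begin{assumption}[Exchangeable Shocks]\label{as:iid}
Given $(\alpha,G)$, the shocks $V_1,\dots,V_\T$ are independent with common law $F_\alpha$.
\end{assumption}

The space of types, the laws $F_\alpha$ and the distribution of $\alpha$ in each group are unrestricted. In this subsection, time and treatment effects are additive:
\begin{equation}\label{eq:simple}
Y_t(g)=\delta^g_t+V_t,\qquad \delta^g_t=\delta^\infty_t\ \text{ for }t<g .
\end{equation}
The components-of-variance model of BBD with serially independent errors is the case $V_t=\alpha+\varepsilon_t$. Under \eqref{eq:simple},
\begin{equation}\label{eq:chain}
ATT(g,t)=\sum_{\tau=g}^t\big\{(\delta^g_\tau-\delta^g_{\tau-1})-(\delta^\infty_\tau-\delta^\infty_{\tau-1})\big\},
\end{equation}
so it is enough to identify the links $\delta_\tau-\delta_{\tau-1}$, $\tau\ge3$, in each group.

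\begin{assumption}[Selection on Types and Past Outcomes]\label{as:sel}
In each group and cohort, with $Y$ the whole path of outcomes,
\[
P(S_1=1\mid\alpha,Y)=q_0(\alpha)\,r_0(Y_1),\qquad
P(S_{j+1}=1\mid S_j=1,\alpha,Y)=q_j(\alpha)\,r_j(Y_j).
\]
The functions $q_j$ and $r_j$ are unknown and may differ across groups and cohorts. They take values in $(0,1]$, except that $q_0$ may vanish for some types.
\end{assumption}

Assumption \ref{as:sel} describes two independent reasons for leaving, such as a respondent's reluctance and a survey rule based on her last answer. With $r_j\equiv1$, trends are missing at random in the mean, which is the first case of BBD. With $q_j\equiv1$, outcomes are sequentially missing at random, which is their second case. We write $p=r_0r_1$ for the total selection on the first outcome.

\paragraph{The chained DiD.} The first difference among stayers equals
\[
E[Y_{j+1}-Y_j\mid S_{j+1}=1]=\delta_{j+1}-\delta_j-E\big[V_j-E(V_j\mid\alpha)\mid S_{j+1}=1\big].
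\]
The last term is generally nonzero when $r_j$ is not constant, and it accumulates along the chain. Dividing by the observed retention rate does not help. That rate is $r_j(Y_j)E[q_j(\alpha)\mid Y_j,S_j=1]$, so the division trades one function of the outcome for another.

\subsubsection{Identification}

Consider weights $w$ and constants $e$ that solve
\begin{equation}\label{eq:iv}
E\big[\,w(Y_1)\,(Y_4-Y_1-e)\mid Y_2,Y_3,S_4=1\big]=0,
\end{equation}
and define the weighted long differences
\[
\Lambda_k(w)=\frac{E[S_k\,w(Y_1)(Y_k-Y_1)]}{E[S_k\,w(Y_1)]},\qquad k=2,\dots,L .
\]
Both displays involve only observed variables.

\begin{theorem}\label{th:simple}
Let $L\ge4$, and let \eqref{eq:simple} and Assumptions \ref{as:iid} and \ref{as:sel} hold. Suppose that $p$ is bounded away from zero and that $V_2-V_1$ has finite variance in the population. Then \eqref{eq:iv} has a solution with $w$ positive and bounded. For every such solution,
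\[
\delta_k-\delta_j=\Lambda_k(w)-\Lambda_j(w),\qquad 2\le j<k\le L .
\]
Hence $ATT(g,t)$ is identified for all $3\le g\le t\le\T$.
\end{theorem}

A link is thus the difference of two weighted long differences that share the same baseline. Each of them may be biased, but their biases are equal. The first link of a cohort need not be identified from that cohort. The rotating design supplies it from the preceding one.

\subsubsection{Estimation}

Let $L=4$, with $n$ entrants in each group and cohort. For $\eta\in(0,1)$ and $B<\infty$, let $\mathcal P$ be the set of structures that satisfy \eqref{eq:simple}, Assumptions \ref{as:iid} and \ref{as:sel}, and the following bounds in each group and cohort:
\begin{itemize}
\item $q_1,q_2,q_3\ge\eta$, and $r_0,\dots,r_3$ are at least $\eta$ with total variation at most $B$;
\item $|\delta_t-\delta_s|\le B$ for all $s,t$, and $E[(V_2-V_1)^4]\le B$.
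\end{itemize}
Threshold rules are allowed, and no smoothness is imposed on $F_\alpha$ or $q_j$.

Let $M=\eta^{-2}+2B\eta^{-4}$, and let $\mathcal W$ be the set of functions $w:\R\to[1,M]$ with total variation at most $M$. With $E_n$ the sample mean, the procedure is as follows.
\begin{enumerate}
\item Choose $(\hat w,\hat e)\in\mathcal W\times[-B,B]$ to minimize, up to $1/n$,
\[
m_n(w,e)=\sup_{x,y}\ \max_{Z\in\{1,\,Y_3-Y_2\}}\big|E_n\big[S_4\,w(Y_1)(Y_4-Y_1-e)\,Z\,1\{Y_2\le x,Y_3\le y\}\big]\big| .
\]
For fixed $e$, this is a linear program.
\item Estimate the links $\delta_3-\delta_2$ and $\delta_4-\delta_3$ of the cohort by the sample analogue of Theorem \ref{th:simple} at $\hat w$, truncated to $[-B,B]$. Use zero if a denominator vanishes.
\item Substitute these links into \eqref{eq:chain} to obtain $\widehat{ATT}(g,t)$.
\end{enumerate}

\subsubsection{Inference}

\begin{theorem}\label{th:rate}
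There is a constant $C$, depending only on $(\eta,B,\T)$, such that
\[
\sup_{\mathcal P}E\big|\widehat{ATT}(g,t)-ATT(g,t)\big|\le Cn^{-1/4}\qquad\text{for all }n\text{ and }3\le g\le t\le\T .
\]
If $\eta$ is small enough and $B$ large enough, there is $c>0$ such that every estimator $\hat\theta$ satisfies $\sup_{\mathcal P}E|\hat\theta-ATT(3,t)|\ge cn^{-1/4}$ for all $n$ and $t\ge3$.
\end{theorem}

By Markov's inequality, $\widehat{ATT}(g,t)\pm Cn^{-1/4}/a$ has coverage at least $1-a$ uniformly over $\mathcal P$, although the constant in our proof is conservative. The rate is polynomial without any bound on the ill-posedness of \eqref{eq:iv}. The lower bound shows that combining the two mechanisms has a statistical cost, at least for the earliest adopters.

\subsection{General framework}

We now drop additivity, the moment conditions and the lower bounds on retention.

\begin{assumption}[Monotone Effects]\label{as:mono}
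$Y_t(g)=h^g_t(V_t)$, where the $h^g_t$ are unknown increasing homeomorphisms of $\R$ and $h^g_t=h^\infty_t$ for $t<g$. Among the entrants of each group and cohort, the law of $V_t$ is continuous with support $\R$.
\end{assumption}

This is the changes-in-changes model. The treatment effect is summarized by the map $\tau_{g,t}=h^g_t\circ(h^\infty_t)^{-1}$, which sends an untreated outcome to the treated outcome of the same rank. The links are now the maps $h_k\circ h_j^{-1}$.

\subsubsection{Rotating panel data}

Let $w$ be a positive function with $E[S_2w(Y_1)]<\infty$. Call $w$ \emph{balancing} if there is an increasing homeomorphism $T$ such that, under the weight $S_4w(Y_1)$,
\begin{equation}\label{eq:bal}
\big(Y_1,\,T(Y_4),\,Y_2,\,Y_3\big)\quad\text{and}\quad\big(T(Y_4),\,Y_1,\,Y_2,\,Y_3\big)\quad\text{have the same law.}
\end{equation}
Let $F^w_{j|k}$ be the distribution function of $Y_j$ under the weight $S_kw(Y_1)$, and set
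\[
\Gamma_k=(F^w_{1|k})^{-1}\circ F^w_{k|k}.
\]

\begin{theorem}\label{th:general}
Let $L\ge4$ and let Assumptions \ref{as:iid}--\ref{as:mono} hold. A balancing weight exists, and every balancing weight satisfies
\[
h_k\circ h_j^{-1}=\Gamma_k^{-1}\circ\Gamma_j,\qquad 2\le j<k\le L .
\]
\end{theorem}

\begin{corollary}\label{cor}
Under the conditions of Theorem \ref{th:general}, $\tau_{g,t}$ is identified for all $3\le g\le t\le\T$. Suppose in addition that the population law of $Y_s$ given $G=g$ is known for one period $s\ge2$. Then the laws of $Y_t(g)$ and $Y_t(\infty)$ given $G=g$ are identified, and so are all average and quantile effects on the treated.
\end{corollary}

One representative cross-section is needed only to average $\tau_{g,t}$ over the right population. Under \eqref{eq:simple} it is unnecessary. The existence of a balancing weight is also a testable implication of the model.

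The product form is used only up to the fourth interview. Theorems \ref{th:simple} and \ref{th:general} still hold if, for $j\ge4$, retention after wave $j$ is an arbitrary positive function of $(\alpha,Y_2,\dots,Y_j)$. In a long panel, the first four waves therefore protect all later ones against general feedback.

\subsubsection{The number of waves}

Call $F$ \emph{complete} in a cohort if $\int F_\alpha\,\zeta(d\alpha)=0$ implies $\zeta=0$ for every finite signed measure $\zeta$ dominated by the cohort's law of $\alpha$. This holds if $V_t=\alpha+\varepsilon_t$, with $\varepsilon_t$ independent of $\alpha$ and having a characteristic function without zeros.

\begin{theorem}\label{th:sharp}
Fix $g\ge3$.
\begin{enumerate}
\item[(i)] Let $L=3$, let Assumptions \ref{as:iid}--\ref{as:mono} hold, and let $F$ be complete in every group and cohort. Then Theorem \ref{th:general} and Corollary \ref{cor} hold with \eqref{eq:bal} replaced by the symmetry of $(Y_1,T(Y_3),Y_2)$ in its first two coordinates under the weight $S_3w(Y_1)$.
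\item[(ii)] Let $L=3$. There are two structures that satisfy \eqref{eq:simple} and Assumptions \ref{as:iid}--\ref{as:mono}, generate the same data, and have values of $ATT(g,t)$ that differ by one for every $t\ge g$. For $L=2$, this happens even with $F$ complete.
\item[(iii)] Replace $q_j(\alpha)r_j(Y_j)$, $j\ge1$, by an arbitrary function of $(\alpha,Y_j)$ bounded away from zero. For every $L$ and all numbers $(\theta_t)_{t\ge g}$, there are two structures with the same data, one with $ATT(g,t)=0$ and the other with $ATT(g,t)=\theta_t$.
\end{enumerate}
\end{theorem}

By part (i), three waves are enough in the components-of-variance model with, for instance, Gaussian errors. The fourth wave is what replaces completeness.

\subsubsection{Sample selection on current outcomes}

Individuals may also leave because of the outcome they would have reported.

\begin{assumption}[Selection on Current Outcomes]\label{as:cur}
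Assumption \ref{as:sel} holds with the retention probability replaced by $q_j(\alpha)\,r_j(Y_j)\,s_j(Y_{j+1})$, where $s_j$ is unknown with values in $(0,1]$.
\end{assumption}

Write $\varphi_*F$ for the image of $F$ under $\varphi$, and $\omega F$ for the measure with density $\omega$ relative to $F$. Given a distribution of types, let $\Phi$ be the set of increasing homeomorphisms $\varphi$ for which there is a positive function $\omega$, the same for all types, with
\[
\varphi_*F_\alpha\ \text{ proportional to }\ \omega F_\alpha\qquad\text{for almost every }\alpha .
\]
These are the changes of scale that selection can imitate.

\begin{theorem}\label{th:current}
Let Assumptions \ref{as:iid}, \ref{as:mono} and \ref{as:cur} hold.
\begin{enumerate}
\item[(i)] If $L\ge4$ and $\Phi$ contains only the identity in every group and cohort, then all links are identified and the conclusions of Corollary \ref{cor} hold.
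\item[(ii)] If $\Phi$ contains another map for the population of group $g$, there are selection rules under which $\tau_{g,t}$ is not identified for any $t\ge g$, whatever $L$.
\end{enumerate}
\end{theorem}

To check the condition, suppose that the $F_\alpha$ have positive continuous densities $f_\alpha$. If $\varphi\in\Phi$, then for almost every pair of types the ratio $\ell=f_\alpha/f_{\alpha'}$ satisfies $\ell\circ\varphi=c\,\ell$ for a constant $c$. If $\ell$ is bounded, taking suprema gives $c=1$. If its level sets are also finite, the increasing map $\varphi$ must fix every point. Thus $\Phi$ is trivial whenever such pairs have positive probability. This covers logistic and Student errors with a nondegenerate fixed effect, and Gaussian errors whose variance differs across types.

In contrast, let $f_\alpha(v)$ be proportional to $f_0(v)e^{\theta(\alpha)u(v)}$, with $u$ an increasing diffeomorphism of $\R$. Then $\Phi$ contains every map $u^{-1}(u(\cdot)+a)$. The homoskedastic Gaussian model is of this kind. Theorems \ref{th:simple} and \ref{th:general} have no such exception.

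\section{Conclusion}\label{sec:conclusion}

With exchangeable shocks, a rotating panel identifies long-term treatment effects even when unobserved types and past outcomes both drive attrition, provided they do so multiplicatively. Four waves are necessary and sufficient for this conclusion, whatever the horizon and the dimension of the heterogeneity. For survey design, a fourth interview therefore buys a kind of robustness that a larger two-wave sample cannot. We have not treated serially correlated shocks, or effects that vary with the type at a given rank. The exact rate for later adopters and less conservative confidence intervals also remain open.

\section*{References}
\begin{small}
\begin{description}
\item Athey, S. and G. Imbens (2006). Identification and inference in nonlinear difference-in-differences models. \emph{Econometrica} 74.
\item Barber, R., E. Cand\`es, A. Ramdas and R. Tibshirani (2024). De Finetti's theorem and related results for infinite weighted exchangeable sequences. \emph{Bernoulli} 30.
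\item Bell\'ego, C., D. Benatia and V. Dortet-Bernadet (2025). The chained difference-in-differences. \emph{Journal of Econometrics}; arXiv:2301.01085.
\item Canay, I., A. Santos and A. Shaikh (2013). On the testability of identification in some nonparametric models with endogeneity. \emph{Econometrica} 81.
\item Caussinus, H. (1965). Contribution \`a l'analyse statistique des tableaux de corr\'elation. \emph{Annales de la Facult\'e des Sciences de Toulouse} 29.
\item Czarnowske, D. and A. Stammann (2026). Inference for fixed effects estimators when panels are unbalanced. arXiv:2607.10246.
\item Deaner, B. (2018). Proxy controls and panel data. arXiv:1810.00283.
\item D'Haultf\oe uille, X. (2010). A new instrumental method for dealing with endogenous selection. \emph{Journal of Econometrics} 154.
\item Ghanem, D., S. Hirshleifer, D. K\'edagni and K. Ortiz-Becerra (2024). Correcting attrition bias using changes-in-changes. \emph{Journal of Econometrics} 241.
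\item Hirano, K., G. Imbens, G. Ridder and D. Rubin (2001). Combining panel data sets with attrition and refreshment samples. \emph{Econometrica} 69.
\item Honor\'e, B. (1992). Trimmed LAD and least squares estimation of truncated and censored regression models with fixed effects. \emph{Econometrica} 60.
\item Hoonhout, P. and G. Ridder (2019). Nonignorable attrition in multi-period panels with refreshment samples. \emph{Journal of Business \& Economic Statistics} 37.
\item Hu, Y. and M. Shum (2012). Nonparametric identification of dynamic models with unobserved state variables. \emph{Journal of Econometrics} 171.
\item Ishimaru, S. (2026). Estimating treatment effects in panel data without parallel trends. arXiv:2601.08281.
\item Kyriazidou, E. (1997). Estimation of a panel data sample selection model. \emph{Econometrica} 65.
\item Li, J. and D. Mu (2026). Semiparametric difference-in-differences estimation with missing not at random data: a shadow variable approach. arXiv:2606.08474.
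\item Qi, L., C. Xu and Y. Xu (2014). Nonnegative tensor factorization, completely positive tensors, and a hierarchical elimination algorithm. \emph{SIAM Journal on Matrix Analysis and Applications} 35.
\item Santos, A. (2011). Instrumental variable methods for recovering continuous linear functionals. \emph{Journal of Econometrics} 161.
\item Sasaki, Y. (2015). Heterogeneity and selection in dynamic panel data. \emph{Journal of Econometrics} 188.
\item van der Vaart, A. and J. Wellner (1996). \emph{Weak Convergence and Empirical Processes}. Springer.
\item Vandermeulen, R. and C. Scott (2019). An operator theoretic approach to nonparametric mixture models. \emph{Annals of Statistics} 47.
\item Zhang, W. (2026). Causal inference under dynamic selection and latent heterogeneity. arXiv:2609.17170.
\end{description}
\end{small}

\appendix
\section{Mathematical Appendix}\label{app}

Fix a group and a cohort. Let $P$ be the population law of $\alpha$, and let $E_\alpha$ denote expectation given the type, before any selection. Write $F_\alpha u=\int u\,dF_\alpha$. Assumptions \ref{as:iid} and \ref{as:sel} give, for nonnegative or integrable $\chi$ and $k\ge2$,
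\begin{align}
E[S_4\,\chi(Y_1,\dots,Y_4)]&=\int E_\alpha\big[p(Y_1)r_2(Y_2)r_3(Y_3)\,\chi\big]\,\nu(d\alpha),\label{eq:A1}\\
E[S_k\,\chi(Y_1,Y_k)]&=\int E_\alpha\big[p(Y_1)\,\chi(Y_1,Y_k)\big]\,\lambda_k(d\alpha),\label{eq:A2}
\end{align}
where
\[
d\nu=\frac{q_0q_1q_2q_3}{P(S_1=1)}\,dP,\qquad
d\lambda_k=\frac{q_0\cdots q_{k-1}\prod_{1<j<k}E_\alpha[r_j(Y_j)]}{P(S_1=1)}\,dP .
\]
These measures are finite and have the same null sets. If retention after waves $j\ge4$ is an arbitrary positive function of $(\alpha,Y_2,\dots,Y_j)$, only the positive density of $\lambda_k$, $k\ge5$, changes. This justifies the remark after Corollary \ref{cor}.

\paragraph{Convention for the examples.} Each example compares a structure with $\delta\equiv0$ to a primed structure. We build each cohort separately, with its own types. The population is a mixture of these components, and $q_0$ selects the relevant one. A constant added to all $\delta'_j$ of a cohort can be absorbed in its shock laws, so only the links must agree across cohorts.

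\begin{lemma}\label{lem:first}
For every $a$, a cohort with a single type and no attrition can generate the same data under $\delta\equiv0$ and under a structure whose first link is $a$ and whose other links are zero. The functions $r_0$ can be taken monotone, with values in $[e^{-2|a|},1]$.
\end{lemma}

\begin{proof}
Let $f$ be the standard Laplace density. In the first structure, take $F=f$ and $r_0(y)=e^{-|a|}f(y+a)/f(y)$. In the second, take $F'=f(\cdot+a)$, $r_0'=1$, $\delta_1'=0$ and $\delta'_j=a$ for $j\ge2$. In both, the waves are independent, $Y_1$ has density $f(\cdot+a)$, and later waves have density $f$.
\end{proof}

\subsection{Simple setting}

\begin{proof}[Proof of Theorem \ref{th:simple}]
For a bounded $w$ and a constant $e$, define
\[
D(\alpha)=E_\alpha\big[(pw)(Y_1)\,(Y_4-Y_1-e)\big].
\]
Given $\alpha$, the pairs $(Y_1,Y_4)$ and $(Y_2,Y_3)$ are independent. Hence \eqref{eq:A1} yields
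\begin{equation}\label{eq:factor}
E\big[S_4w(Y_1)(Y_4-Y_1-e)\,Z\big]=\int D(\alpha)\,E_\alpha[r_2(Y_2)r_3(Y_3)Z]\,\nu(d\alpha)
\end{equation}
for every function $Z$ of $(Y_2,Y_3)$ that makes the left side integrable. For $w=1/p$ and $e=\delta_4-\delta_1$, we have $D=E_\alpha[V_4-V_1]=0$, so \eqref{eq:iv} has a solution.

Now take any bounded $w$ and any $e$. Put $\tilde Y_1=Y_2-\delta_2+\delta_1$ and $\tilde Y_4=Y_3-\delta_3+\delta_4$. Given $\alpha$, this pair has the law of $(Y_1,Y_4)$. Use the instrument
\begin{equation}\label{eq:Z}
Z=\frac{(pw)(\tilde Y_1)\,(\tilde Y_4-\tilde Y_1-e)}{r_2(Y_2)\,r_3(Y_3)} .
\end{equation}
The expectation on the left of \eqref{eq:factor} converges absolutely. Indeed, with absolute values it equals $\int(E_\alpha|(pw)(Y_1)(Y_4-Y_1-e)|)^2d\nu$, which is finite by the variance condition. Therefore
\begin{equation}\label{eq:square}
E\big[S_4w(Y_1)(Y_4-Y_1-e)\,Z\big]=\int D(\alpha)^2\,\nu(d\alpha).
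\end{equation}
Next, given $\alpha$, the pair $(Y_1,Y_k-\delta_k+\delta_4)$ has the law of $(Y_1,Y_4)$ for every $k\ge2$. For positive $w$, \eqref{eq:A2} then gives
\begin{equation}\label{eq:lambda}
\Lambda_k(w)=\delta_k-\delta_4+e+\frac{\int D\,d\lambda_k}{E[S_kw(Y_1)]}.
\end{equation}
If $(w,e)$ solves \eqref{eq:iv}, then $D=0$ almost everywhere by \eqref{eq:square}, and \eqref{eq:lambda} gives $\Lambda_k(w)-\Lambda_j(w)=\delta_k-\delta_j$. Cohort $c$ thus identifies the links ending in periods $c+2,\dots,c+L-1$. Together the cohorts cover periods $3,\dots,\T$, and \eqref{eq:chain} concludes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:rate}]
Constants $C$ depend only on $(\eta,B,\T)$. We proceed in three steps.

\emph{Step 1: upper bound.} Let $\Delta_n$ be the supremum of $|(E_n-E)\chi|$ over the following functions $\chi$:
\begin{itemize}
\item $S_4X_1X_2\,1\{Y_1\le x_1,Y_2\le x_2,Y_3\le x_3\}$, with $X_1\in\{1,Y_4-Y_1\}$ and $X_2\in\{1,Y_3-Y_2\}$;
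\item $S_kX\,1\{Y_1\le x_1\}$, with $X\in\{1,Y_k-Y_1\}$ and $k=2,3,4$.
\end{itemize}
Since $r_0\ge\eta$, all differences $V_j-V_k$ have fourth moment at most $B/\eta$ among entrants. These functions thus form finitely many Vapnik--Chervonenkis classes of fixed index whose envelopes have second moment at most $C$. For such a class, the expected supremum of $|(E_n-E)\chi|$ is at most a constant times $n^{-1/2}$ times the $L^2$ norm of the envelope (van der Vaart and Wellner, 1996, Theorems 2.6.7 and 2.14.1). Hence $E\Delta_n\le Cn^{-1/2}$.

A function $u$ of bounded variation is a signed mixture of indicators of left half-lines, with total mass at most $\sup|u|$ plus its variation. Open half-lines and $\R$ are limits of closed half-lines. So, with $m$ the population version of $m_n$, we have $|m_n-m|\le C\Delta_n$ on $\mathcal W\times[-B,B]$. The pair $(1/p,\delta_4-\delta_1)$ lies in this set and makes $m$ zero. Consequently $m(\hat w,\hat e)\le C\Delta_n+1/n$.

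For $(w,e)$ in this set, the instrument \eqref{eq:Z} has the form $u_2(Y_2)u_3(Y_3)(Y_3-Y_2+b)$, where $|b|$ and the suprema and variations of $u_2,u_3$ are at most $C$. The mixture representation and \eqref{eq:square} then give
\[
\int D^2d\nu\le C\,m(w,e).
\]
Moreover $\lambda_k\le C\nu$, the mass of $\nu$ is at most $1/\eta$, and $E[S_kw(Y_1)]\ge\eta^6$. By \eqref{eq:lambda} and the Cauchy--Schwarz inequality,
\[
\big|\Lambda_k(\hat w)-\Lambda_j(\hat w)-(\delta_k-\delta_j)\big|\le C(\Delta_n+1/n)^{1/2}.
\]
When $\Delta_n$ is below a small constant, the sample denominators exceed $\eta^6/2$, and the sample version of $\Lambda_k$ is within $C\Delta_n$ of $\Lambda_k$ on $\mathcal W$. Otherwise, truncation bounds the error by $2B\le C\Delta_n^{1/2}$. Each link therefore has expected error at most $Cn^{-1/4}$. Summing over \eqref{eq:chain} proves the upper bound.

\emph{Step 2: two structures.} Let $u(v)=\sqrt{1+v^2}$, $\psi(v)=\int_v^{v+1}u$, and $s(v)=\psi'(v)=u(v+1)-u(v)$. The function $s$ is increasing with values in $(-1,1)$. Put $\omega(v)=\exp\{\psi(v)-\psi(v-1)\}$, which is increasing with values in $(e^{-1},e)$. For $0\le\tau\le1/4$, define probability densities
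\[
f_\tau\propto e^{-\psi+\tau u},\qquad \tilde f_\tau\propto\omega f_\tau\propto e^{-\psi(\cdot-1)+\tau u}.
\]
We have $\tilde f_0(v+1)=f_0(v)$ and
\begin{equation}\label{eq:score}
\partial_\tau\log\tilde f_\tau(v+1+\tau)\big|_{\tau=0}=\partial_\tau\log f_\tau(v)\big|_{\tau=0}.
\end{equation}
Indeed, up to constants the left side is $-s(v)+u(v+1)=u(v)$ and the right side is $u(v)$. The constants agree because both sides have mean zero under $f_0$.

Fix $0<\kappa\le1/4$ and consider cohort 1 of group $g=3$. In both structures, the type $\xi\in\{0,1\}$ has mean $1/2$ among entrants, and individuals leave only after wave 2.
\begin{itemize}
\item In the first, $\delta\equiv0$, $F_\xi=f_{\kappa\xi}$, $r_0=\omega/e$, and retention is $(1+\xi)/4$.
\item In the second, $F'_\xi=\tilde f_{\kappa\xi}$, $r_0'=1$, and retention is $e^{-\kappa s(Y_2)/6}(1+\xi)/4$. The time effects are $\delta_1'=0$ and $\delta'_t=-1-\kappa m_t$ for $t\ge2$, with $m_2=1/2$ and $m_t=2/3$ for $t\ge3$.
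\end{itemize}
Give the primed control group the same first link and no other change. The only other cohorts affected are cohort 1 of the control group and cohort 2 of group 3. In each of them only the first link moves, so Lemma \ref{lem:first} makes their data identical. The same device handles cohort 1 of any other treated group. Both structures lie in $\mathcal P$ for small $\eta$ and large $B$, and their values of $ATT(3,t)$ differ by $\kappa/6$.

\emph{Step 3: their distance.} In both structures, $Y_1$ has density $\tilde f_{\kappa\xi}$ given $\xi$. Wave $j\ge2$ has density $f_{\kappa\xi}(y)$ in the first and $\tilde f_{\kappa\xi}(y+1+\kappa m_j)$ in the second. These agree at $\kappa=0$. By \eqref{eq:score}, the second logarithmic derivative in $\kappa$ exceeds the first one by $(\xi-m_j)s(y)$ at $\kappa=0$.

At $\kappa=0$, outcomes are independent of $\xi$, and $\xi$ has mean $1/2$ among entrants and $2/3$ among those who complete four waves. The derivatives of the entrants' two-wave densities therefore agree. For those who complete four waves, the logarithmic derivatives differ by
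\[
\big(\tfrac23-\tfrac12\big)s(y_2)-\tfrac16s(y_2)=0,
\]
where the second term comes from retention. The density of those who leave is the two-wave density minus a marginal of the four-wave density. So the two densities of the observed data, $\pi_\kappa$ and $\pi'_\kappa$, agree at $\kappa=0$ together with their first derivatives.

On each response pattern, these densities are sums of two positive terms. Each term is at most $Ce^{-\sum_j|y_j|/2}$, and the first two $\kappa$-derivatives of its logarithm are at most $C(1+\sum_j|y_j|)$ in absolute value. Hence $\partial^2_\kappa\sqrt{\pi_\kappa}$ and $\partial^2_\kappa\sqrt{\pi'_\kappa}$ are bounded in $L^2$. Taylor's formula gives $\|\sqrt{\pi_\kappa}-\sqrt{\pi'_\kappa}\|_2\le C\kappa^2$.

The total variation distance between the two samples is then at most $C\sqrt n\,\kappa^2$. Take $\kappa=c_0n^{-1/4}$, with $c_0$ small enough that this is at most $1/2$. Any estimator then has expected error at least $\kappa/24$ under one of the two structures.
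\end{proof}

\subsection{General framework}

\subsubsection{Proofs for rotating panel data}

\begin{lemma}\label{lem:square}
Let $\nu$ be a finite measure on types, $u_1,\dots,u_4$ positive Borel functions, and $\varphi$ an increasing homeomorphism. Suppose that
\[
\int(u_1F_\alpha)\otimes(u_2F_\alpha)\otimes(u_3F_\alpha)\otimes(u_4F_\alpha)\,\nu(d\alpha)
\]
is invariant under $(v_1,v_2,v_3,v_4)\mapsto(\varphi(v_2),\varphi^{-1}(v_1),v_3,v_4)$. Then $u_1F_\alpha$ is a positive multiple of $\varphi_*(u_2F_\alpha)$ for $\nu$-almost every $\alpha$. If $F$ is complete relative to $\nu$, the fourth factor can be omitted.
\end{lemma}

\begin{proof}
Put $\mu_\alpha=u_1F_\alpha$ and $\mu'_\alpha=\varphi_*(u_2F_\alpha)$. The hypothesis says that $\int\mu_\alpha\otimes\mu_\alpha'\otimes(u_3F_\alpha)\otimes(u_4F_\alpha)\,d\nu$ is symmetric in its first two coordinates. Let $B_N=\{v:u_1(v)\le N,\ u_2(\varphi^{-1}(v))\le N\}$. For a Borel set $A\subset B_N$, define
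\[
D(\alpha)=\mu_\alpha(A)\,\mu'_\alpha(B_N)-\mu_\alpha(B_N)\,\mu'_\alpha(A).
\]
Let $a,b$ be bounded and nonnegative. Integrating $1_A\otimes1_{B_N}\otimes(a/u_3)\otimes(b/u_4)$ and its transpose gives
\[
\int D(\alpha)\,(F_\alpha a)\,(F_\alpha b)\,\nu(d\alpha)=0 .
\]
Each of the four factors in $D$ equals $F_\alpha$ applied to a bounded nonnegative function. Thus $D$ is a difference of two products $(F_\alpha a)(F_\alpha b)$, and $\int D^2d\nu=0$. With three factors, we obtain $\int D\,(F_\alpha a)\,d\nu=0$ for all $a$, and completeness gives $D=0$.

Let $N$ range over the integers and $A$ over the sets $B_N\cap(-\infty,x]$ with $x$ rational. Outside a single null set of types, $\mu_\alpha$ and $\mu'_\alpha$ are then proportional on each $B_N$ where both have positive mass. The sets $B_N$ increase to $\R$ and both measures are nonzero, which proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:general}]
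By \eqref{eq:A1}, the weight $w=1/p$ satisfies \eqref{eq:bal} with $T=h_1\circ h_4^{-1}$. It also satisfies $E[S_2w(Y_1)]=\int d\lambda_2<\infty$.

Let $w$ be any balancing weight, with map $T$. Put $u=(pw)\circ h_1$ and $\varphi=h_1^{-1}\circ T\circ h_4$. By \eqref{eq:A1}, the law of $(V_1,V_4,V_2,V_3)$ under the weight $S_4w(Y_1)$ has the form in Lemma \ref{lem:square}, with $u_1=u$ and $u_2=1$. Condition \eqref{eq:bal} is the invariance required there. Hence
\[
uF_\alpha=c(\alpha)\,\varphi_*F_\alpha\quad\text{almost everywhere},\qquad c(\alpha)=F_\alpha u\in(0,\infty).
\]
Fix $k\ge2$ and let $Q_k=\int c(\alpha)F_\alpha\,\lambda_k(d\alpha)$. By \eqref{eq:A2}, under the weight $S_kw(Y_1)$ the shock $V_k$ has law $Q_k$, and $V_1$ has law $\int uF_\alpha\,d\lambda_k=\varphi_*Q_k$.

The measure $Q_k$ has mass $E[S_kw(Y_1)]<\infty$. It has the same null sets as the entrants' law of the shocks, so its distribution function is continuous and strictly increasing. It follows that $\Gamma_k=h_1\circ\varphi\circ h_k^{-1}$. Therefore $\Gamma_k^{-1}\circ\Gamma_j=h_k\circ h_j^{-1}$.
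\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Composing links across cohorts identifies $h^g_t\circ(h^g_s)^{-1}$ in each group, for all $s,t\ge2$. Since $h^g_{g-1}=h^\infty_{g-1}$,
\[
\tau_{g,t}=\big[h^g_t\circ(h^g_{g-1})^{-1}\big]\circ\big[h^\infty_t\circ(h^\infty_{g-1})^{-1}\big]^{-1}.
\]
Given $G=g$, the shocks have the same law in every period. So $Y_t(g)$ is distributed as $h^g_t\circ(h^g_s)^{-1}(Y_s)$, and $Y_t(\infty)=\tau_{g,t}^{-1}(Y_t(g))$.
\end{proof}

\subsubsection{The number of waves}

The counterexample with three waves rests on the next lemma. Its proof removes entries in decreasing order of support size, as in the hierarchical elimination of Qi, Xu and Xu (2014). On $\Z^2$ and $\Z^3$, consider the arrays
\begin{equation}\label{eq:HK}
\begin{aligned}
H(i,j)&=c_2\exp\big\{-\gamma[4(i^2+j^2)-(i+j)^2]+\beta_2(i+j)\big\},\\
K(i,j,k)&=c_3\exp\big\{-\gamma[8(i^2+j^2+k^2)-(i+j+k)^2]+\beta_3(i+j+k)\big\}.
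\end{aligned}
\end{equation}

\begin{lemma}\label{lem:cp}
There is $\gamma>0$ with the following property. For all $\beta_2,\beta_3$ and all sufficiently small $c_3/c_2>0$, there are countably many probability vectors $F_\alpha$ on $\Z$, summable weights $G_\alpha>0$ and numbers $q_\alpha\in(0,1]$ such that
\[
H=\sum_\alpha G_\alpha F_\alpha^{\otimes2},\qquad K=\sum_\alpha G_\alpha q_\alpha F_\alpha^{\otimes3}.
\]
\end{lemma}

\begin{proof}
Below, ``small'' means tending to zero as $\gamma\to\infty$, uniformly in all other quantities.

\emph{Step 1: the individuals who leave.} Let $\bar K(i,j)=\sum_kK(i,j,k)$. Since $(i+j+k)^2\le\frac52(i^2+j^2+2k^2)$, the quadratic part of $\log(K/H)$ is negative definite. Hence $\bar K\le H/2$ when $c_3/c_2$ is small enough. Put $N=H-\bar K$ and $x_i=H(i,i)^{1/2}$, so that $H(i,j)=x_ix_je^{-\gamma(i-j)^2}$. The matrix $N(i,j)/(x_ix_j)$ is positive, has diagonal at least $1/2$, and has small off-diagonal row sums. With $\mathbf e_i$ the unit vectors,
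\[
N-\sum_{i<j}\frac{N(i,j)}{x_ix_j}(x_i\mathbf e_i+x_j\mathbf e_j)^{\otimes2}
\]
is therefore diagonal with positive diagonal entries. So $N=\sum_mz_m^{\otimes2}$, where each $z_m$ is nonnegative with one or two nonzero entries.

Choose $\epsilon_m>0$ so small that $K_0=K-\sum_m\epsilon_mz_m^{\otimes3}\ge\frac9{10}K$. Note that $K_0=K$ at triples of distinct indices. We show that $K_0$ is a sum of cubes of nonnegative, finitely supported vectors. This property is unchanged if coordinate $i$ is rescaled by $K(i,i,i)^{1/3}$. In Steps 2 and 3 we may therefore assume
\[
K(i,j,k)=\exp\{-\gamma[(i-j)^2+(j-k)^2+(i-k)^2]\}.
\]

\emph{Step 2: three distinct indices.} For $i<j<k$, let $a=j-i$, $b=k-j$, $\mu=(i+j+k)/3$ and $\theta=e^{\gamma\min(a,b)^2/4}$. Define a vector $z$ supported on $\{i,j,k\}$ by $z(x)=e^{-3\gamma(x-\mu)^2}$, multiplied by $\theta$ at $x=i,k$ and by $\theta^{-2}$ at $x=j$. If $x_1,x_2,x_3\in\{i,j,k\}$ and $l$ of them equal $j$, then
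\[
\frac{z(x_1)z(x_2)z(x_3)}{K(x_1,x_2,x_3)}=\theta^{3-3l}\exp\{-\gamma(x_1+x_2+x_3-3\mu)^2\}.
\]
We bound this ratio at each kind of entry.
\begin{itemize}
\item At $(i,j,k)$, it equals one.
\item At $(x,x,y)$, with $x'$ the third index of the triple, it is at most $e^{-\gamma(x-x')^2/4}$, because $|x-x'|\ge\min(a,b)$.
\item At $(x,x,x)$, it is at most $e^{-\gamma\max(a,b)^2/4}$. For $x=j$, use $(a-b)^2+\min(a,b)^2\ge\max(a,b)^2/2$. For $x=i$ or $k$, use $|3x-3\mu|\ge a+b$.
\end{itemize}
At any fixed entry with a repeated index, the sum of these ratios over all triples is small. Subtracting all the cubes $z^{\otimes3}$ from $K_0$ thus leaves an array $K_1$ that vanishes at distinct indices and lies between $K/2$ and $K$ elsewhere.

\emph{Step 3: two distinct indices.} For $x<y$, let $A=K_1(x,x,y)$ and $A'=K_1(x,y,y)$. Both lie between $\frac12e^{-2\gamma(x-y)^2}$ and $e^{-2\gamma(x-y)^2}$. Take the vector with entries $(A^2/A')^{1/3}$ at $x$ and $(A'^2/A)^{1/3}$ at $y$. Its cube matches $A$ and $A'$, and its two diagonal entries are at most $2e^{-2\gamma(x-y)^2}$. These have a small sum at each diagonal position. Subtracting all such cubes leaves a diagonal array with positive diagonal entries, which is itself a sum of cubes.

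\emph{Step 4: the types.} We have shown that $K=\sum_m\epsilon_mz_m^{\otimes3}+\sum_lt_l^{\otimes3}$ with $t_l\ge0$. Write $|z|$ for the sum of the entries of $z$. Each $t_l$ defines a type with $F=t_l/|t_l|$, $G=|t_l|^3$ and $q=1$. Each $z_m$ defines a type with $F=z_m/|z_m|$, $G=|z_m|^2+\epsilon_m|z_m|^3$ and $q=\epsilon_m|z_m|^3/G$. Then $\sum GqF^{\otimes3}=K$ and $\sum GF^{\otimes2}=\bar K+N=H$. The weights sum to the finite mass of $H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:sharp}]
\emph{Part (i).} Repeat the proof of Theorem \ref{th:general}, using the three-factor version of Lemma \ref{lem:square}.

\emph{Part (ii).} We first construct, for any even integer $a$, a three-wave cohort whose data are compatible both with $\delta\equiv0$ and with links $(a,-a/2)$. Take $H,K$ as in \eqref{eq:HK} with $\beta_2=\beta_3=0$. Let $v=(y_1,\,y_2-a,\,y_3-a/2)$, $\omega_1(y)=e^{8\gamma ay}$ and $\omega_2(y)=e^{-8\gamma ay}$. Expanding the squares gives
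\[
H(y_1,y_2)=\omega_1(y_1)\,H'(v_1,v_2),\qquad K(y_1,y_2,y_3)=\omega_1(y_1)\,\omega_2(y_2)\,K'(v_1,v_2,v_3).
\]
Here $H',K'$ are again of the form \eqref{eq:HK}, with $\beta_2'=-6\gamma a$, $\beta_3'=-5\gamma a$, and $c'_3/c'_2$ a fixed multiple of $c_3/c_2$. For small $c_3/c_2$, Lemma \ref{lem:cp} applies to both pairs.

In the first structure, use the types of $(H,K)$, with frequencies proportional to $G_\alpha$, and set
\[
r_0=\frac1{1+\omega_1},\qquad q_1=r_1=1,\qquad q_2(\alpha)=q_\alpha,\qquad r_2=\frac1{1+\omega_2}.
\]
In the second, use the types of $(H',K')$ in the same way, with $\delta'=(0,a,a/2)$, $r_0'=\omega_1/(1+\omega_1)$ and $r_2'=\omega_2/(1+\omega_2)$. Before conditioning on entry, the two-wave laws are proportional to $r_0H=r_0'H'$. The three-wave laws are proportional, with the same respective constants, to $r_0r_2K=r_0'r_2'K'$. The entrants' data therefore have the same law. To satisfy Assumption \ref{as:mono}, add independent uniform noise on $(-\frac12,\frac12)$ to every shock, and let selection depend on the nearest integer to the outcome.

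Now set $a_t=(-2)^{g-t}$ for $2\le t\le g$ and $a_t=0$ for $t>g$. In the primed structure, let group $g$ have links $\delta'_t-\delta'_{t-1}=a_t$. Let every other group have the same links, except that $a_g$ is replaced by zero. Each cohort then has links $(a,-a/2)$ with $a$ even, or links $(a,0)$. The construction above handles the first case and Lemma \ref{lem:first} the second. The data are identical, and $ATT(g,t)$ is $0$ in one structure and $a_g=1$ in the other.

For $L=2$, change only the link of group $g$ that ends at $g$, and apply Lemma \ref{lem:first}. With a single type, $F$ is complete.

\emph{Part (iii).} Only group $g$ differs between the two structures. Put $\theta_t=0$ for $t<g$, let $f_t$ be the Laplace density centered at $\theta_t$, and let $\bar f$ be the average of $f_1,\dots,f_\T$. All ratios of these densities are bounded. In the primed structure there is one type, $\delta'_t=\theta_t$, and retention is a constant $\eta$.

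In the other structure, $\delta\equiv0$ and $\alpha\in\{1,\dots,\T\}$. For small $\epsilon>0$, set
\[
F_\alpha=\frac{f_\alpha-\epsilon\bar f}{1-\epsilon},\qquad G_t(\alpha)=(1-\epsilon)1\{\alpha=t\}+\frac\epsilon\T .
\]
Then $\sum_\alpha G_t(\alpha)F_\alpha=f_t$. Let cohort $c$ enter with type law $G_c$, and let retention after period $t$ be
\[
\eta\,\frac{G_{t+1}(\alpha)}{G_t(\alpha)}\,\frac{f_t(Y_t)}{F_\alpha(Y_t)} .
\]
For small $\eta$, this is at most one and bounded away from zero. The product over periods telescopes. In both structures, the density of being observed from $c$ through $k$ with outcomes $y_c,\dots,y_k$ is $\eta^{k-c}\prod_{t=c}^kf_t(y_t)$.
\end{proof}

\subsubsection{Sample selection on current outcomes}

\begin{proof}[Proof of Theorem \ref{th:current}]
\emph{Part (i).} Under Assumption \ref{as:cur}, the law of $(V_1,\dots,V_L)$ on $\{S_L=1\}$ is $\int\bigotimes_j(p_jF_\alpha)\,d\nu$, with positive functions $p_j\le1$ and a finite measure $\nu$ equivalent to the cohort's law of $\alpha$.

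Let a primed structure generate the same data, and put $\varphi_j=(h_j')^{-1}\circ h_j$. Reweight the observed law on $\{S_L=1\}$ by $\prod_j1/p'_j((h'_j)^{-1}(Y_j))$. By the primed representation, the result is exchangeable in the coordinates $(h_j')^{-1}(Y_j)=\varphi_j(V_j)$. By the true representation, it equals $\int\bigotimes_j(u_jF_\alpha)\,d\nu$ with $u_j=p_j/(p'_j\circ\varphi_j)$.

Fix $j\ne k$ and two further waves. For each remaining wave $l$, integrate against $1/u_l$, which removes that factor and preserves the symmetry between $j$ and $k$. Lemma \ref{lem:square} then applies with $\varphi=\varphi_j^{-1}\circ\varphi_k$. It shows that $u_jF_\alpha$ is proportional to $\varphi_*(u_kF_\alpha)=(u_k\circ\varphi^{-1})\,\varphi_*F_\alpha$. Thus $\varphi\in\Phi$, so $\varphi$ is the identity and $h'_k\circ(h'_j)^{-1}=h_k\circ h_j^{-1}$. The proof of Corollary \ref{cor} applies unchanged.

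\emph{Part (ii).} Let $\varphi\in\Phi$ differ from the identity, so that $\varphi_*F_\alpha=\omega F_\alpha/c(\alpha)$ with $c(\alpha)=F_\alpha\omega$. In the primed structure, replace $h^g_t$ by $h^g_t\circ\varphi$ for $t\ge g$, and keep everything else in the outcome model. Let there be no selection before $g$. In each period $t\ge g$, write $\omega_t=\omega\circ(h^g_t)^{-1}$, and let entrants and incumbents of group $g$ be interviewed with probability
\[
\frac1{1+c(\alpha)}\cdot\frac{\omega_t(Y_t)}{1+\omega_t(Y_t)}\quad\text{in the first structure,}\qquad
\frac{c(\alpha)}{1+c(\alpha)}\cdot\frac1{1+\omega_t(Y_t)}\quad\text{in the second.}
\]
In both structures, given $\alpha$, the law of $(h^g_t)^{-1}(Y_t)$ on the event of being interviewed is
\[
\frac{\omega F_\alpha}{(1+c(\alpha))(1+\omega)} .
\]
Periods are independent given $\alpha$, so the data have the same law. However, $\tau'_{g,t}=h^g_t\circ\varphi\circ(h^\infty_t)^{-1}\ne\tau_{g,t}$ for every $t\ge g$.
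\end{proof}

\end{document}
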